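\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\MW}{\on{MW}}
\newcommand{\Lk}{\on{Lk}}
\newcommand{\dv}{\on{div}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{situation}[definition]{Situation}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{Separated N\'eron models over singular base schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
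\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an abelian scheme with semi-abelian reduction, such as the jacobian of a semistable curve, to have a separated N\'eron model. The base is excellent, of any dimension and characteristic, with arbitrary singularities along the boundary. If the links of the singularities have first Betti number zero, the condition is a strict form of Holmes's alignment. In general there is a further obstruction on the exceptional fibres of blow-ups, which we make explicit for arithmetic surfaces. In characteristic zero it cannot be read off from the closed fibre and the local monodromy.
\end{abstract}

\tableofcontents

\section{Introduction}

An abelian variety over the function field of a Dedekind scheme always has a N\'eron model \cite{BLR}. Holmes \cite{H} discovered that this often fails over bases of higher dimension. We adopt his definition; in particular, N\'eron models are separated.

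\begin{definition}
Let $U$ be a schematically dense open subscheme of a scheme $S$, and $A/U$ an abelian scheme. A \emph{N\'eron model} of $A$ is a smooth separated algebraic space $N/S$ with $N_U=A$ such that $N(T)\to A(T_U)$ is bijective for every smooth $T/S$.
\end{definition}

Let $C/S$ be a semistable curve, smooth over $U$. A node of a geometric fibre has a local equation $xy=\alpha$, and one labels the corresponding edge of the dual graph by the divisor of $\alpha$. The curve is \emph{aligned} if the labels on each circuit are proportional. For regular $S$, the main theorem of \cite{H} says that alignment is necessary for the jacobian to have a N\'eron model, and sufficient if $C$ is regular too.

Exact criteria were later found by Orecchia \cite{O1} for normal crossings boundaries, by Poiret \cite{P} for all excellent regular $S$, and by Holmes, Molcho, Orecchia and Poiret \cite{HMOP} for log smooth curves over log regular bases. For general semi-abelian degenerations along a normal crossings divisor, Orecchia \cite{O2} gave a sufficient condition in characteristic zero. Each of these results restricts the singularities of $S$. Our aim is to remove that restriction. We work throughout in the following setting.

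\begin{situation}\label{sit}
The scheme $S$ is excellent, and $U\subseteq S$ is a normal, schematically dense open subscheme. We are given a semi-abelian scheme $G/S$, with fibres of positive dimension, such that $A=G_U$ is abelian. For a geometric point $s$ of $S$ (a separable closure of a residue field), $R_s$ denotes the completion of the strict local ring, and the \emph{link} $\Lk_s$ is the punctured spectrum of the strict local ring.
\end{situation}

For normal $S$ we define in Section \ref{sec:aligned} what it means for $G$ to be \emph{aligned}. By Proposition \ref{prop:curves}, $\on{Pic}^0_{C/S}$ is aligned if and only if $C/S$ is \emph{strictly aligned}: for every $s$ and every circuit in the dual graph of $C_s$, the Cartier divisors on $\Spec R_s$ supported on the labels of the circuit form a group of rank one. For regular $S$ this is Poiret's condition. Consider also the following condition on the base:
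\begin{itemize}
\item[(L)] for every geometric point $s$ of $S\setminus U$ with $\dim R_s\ge2$, we have $H^1(\Lk_s,\bb Z_\ell)=0$ for some prime $\ell$ invertible at $s$.
\end{itemize}

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item If $A$ has a N\'eron model over $S$, then $S$ is normal and $G$ is aligned.
\item If $S$ is normal and satisfies \textup{(L)}, and $G$ is aligned, then $A$ has a N\'eron model over $S$.
\end{enumerate}
\end{theorem}

Kummer theory embeds $H^1(\Lk_s,\bb Z_\ell(1))$ in the Tate module of the class group of the strict local ring, so (L) holds when these class groups are finitely generated. This covers regular and log regular schemes, and also complex varieties with rational singularities. By \cite[X, 3.4]{SGA2}, (L) holds as well for local complete intersections which are regular in codimension~2. On such bases, alterations never help:

\begin{corollary}\label{cor:alt}
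Suppose $S$ is normal and satisfies \textup{(L)}. Let $S'\to S$ be proper and surjective, with $S'$ normal and $S'_U$ dense in $S'$. If the pullback of $A$ has a N\'eron model over $S'$, then $A$ has one over $S$.
\end{corollary}

One would like to delete (L) from Theorem \ref{thm:A}, but the resulting statement is false (Example \ref{ex:cusp}). Our main result gives the correct one. A \emph{blow-up of $s$} is the normalisation $Z$ of the blow-up of $\Spec R_s$ in an ideal of finite colength; we allow $Z=\Spec R_s$. Let $E$ be its reduced closed fibre and $\ca I$ the ideal of $E$. In Section \ref{sec:MW} we define a group $\MW(Z)$ of `logarithmic maps from $E$ to the fibre at $s$, modulo constants'. It sits in an exact sequence
\begin{equation}\label{eq:MW}
0\to G_s(E)/G_s(k(s))\to \MW(Z)\to H^0(E,\ca T)\xrightarrow{\ \partial\ } H^1(E,G_s),
\end{equation}
where $\ca T$ is a sheaf built from Cartier divisors on $Z$. If $k(s)$ has characteristic zero, there is also an obstruction homomorphism
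\[
\on{ob}\colon \MW(Z)\to H^1(Z,\ca I)\otimes_{R_s}\on{Lie}G,
\]
whose target has finite length.

\begin{theorem}\label{thm:B}
The abelian scheme $A$ has a N\'eron model over $S$ if and only if $S$ is normal and, for every geometric point $s$ of $S\setminus U$ and every blow-up $Z$ of $s$,
\begin{itemize}
\item the group $\MW(Z)$ is torsion, if $\on{char}k(s)>0$;
\item the kernel of $\on{ob}$ is torsion, if $\on{char}k(s)=0$.
\end{itemize}
If $s$ has a regular blow-up, then at $s$ it suffices to test that one.
\end{theorem}

Alignment is the case $Z=\Spec R_s$. For arithmetic surfaces the whole criterion takes a simple form.

\begin{theorem}\label{thm:C}
Suppose $S$ is normal of dimension $2$, and that the residue fields of its closed points are algebraic over finite fields. For a closed geometric point $s$, let $E_s$ be the reduced closed fibre of a resolution of $\Spec R_s$ whose exceptional divisor has strict normal crossings. Then $A$ has a N\'eron model over $S$ if and only if $G$ is aligned and
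\[
\on{Hom}(\on{Pic}^0_{E_s},G_s)=0
\]
for every closed geometric point $s$ of $S\setminus U$.
\end{theorem}

The map $\on{ob}$ cannot be dispensed with. Example \ref{ex:quartic} gives two families over one complete local ring, with the same closed fibre and trivial monodromy, of which exactly one has a N\'eron model. Note that we assume excellence, which \cite{H} does not, and that we prove nothing in the absence of semi-abelian reduction.

\subsection{Idea of the proof: uniformising sections on a blow-up}

Over a normal base there is always a smooth group space with the mapping property. It is separated exactly when every local section of $A$ has a multiple extending to $G$ (Section \ref{sec:sections}). By induction on dimension, we need only consider sections which already extend over the punctured spectrum at $s$.

Such a section becomes a morphism from a blow-up $Z$ to Mumford's compactification of $G$. Formally along $E$ it lifts to a many-valued meromorphic section of the Raynaud extension. Conversely, every such many-valued section algebraises (Section \ref{sec:proof}). Under (L) these sections are single-valued and descend to $\Spec R_s$, which leaves only alignment. In general they are determined by their restrictions to $E$, and the obstruction to lifting from $E$ is torsion in positive residue characteristic.

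The sheaves we use are modelled on the log abelian varieties of Kajiwara, Kato and Nakayama \cite{KKN}, and on the logarithmic and tropical jacobians of Molcho and Wise \cite{MW}. The strategy of first building a non-separated model and then testing separatedness is that of \cite{P} and \cite{HMOP}.

\section{Definition and basic properties of aligned semi-abelian schemes}\label{sec:aligned}

In Sections \ref{sec:aligned}--\ref{sec:change} we assume that $S$ is normal, fix a geometric point $s$ of $S\setminus U$, and work over $R=R_s$. This is a complete normal local domain, with maximal ideal $\m\neq0$, separably closed residue field $k$ and fraction field $K$. Completions are $\m$-adic.

\subsection{Periods and Mumford's construction}

The \emph{Raynaud extension} of $G$ is an extension
\[
0\to\bb T\to\tilde G\to B\to0
\]
of an abelian $R$-scheme by a split torus, having the same completion as $G$ \cite[II, \S1]{FC}. In particular $G(R)=\tilde G(R)$. Let $X$ be the character group of $\bb T$. Pushing out along $x\in X$ gives a line bundle $\ca L_x$ on $B$.

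Let $R'\supseteq R$ be a domain, and let $g\in\tilde G(\on{Frac}R')$ be a point whose image in $B$ extends to $b\in B(R')$. Then $g$ gives a non-zero rational section of $b^*\ca L_x$, whose Cartier divisor we denote by $\dv_x(g)$. It is additive in $x$ and in $g$, and $g\in\tilde G(R')$ if and only if $\dv_x(g)=0$ for all $x$. We write $\dv(g)$ for the map $x\mapsto\dv_x(g)$.

\begin{theorem}[Mumford \cite{M}, Faltings--Chai {\cite[II, \S\S5--6 and III, \S\S3--7]{FC}}; see also {\cite[Chapter 4]{L}}]\label{thm:FC}
There exist a lattice $Y$ of the same rank as $X$ and a homomorphism $\iota\colon Y\to\tilde G(K)$, whose image in $B(K)$ lies in $B(R)$, with the following properties. Put $Q(y,x)=\dv_x\iota(y)$.
\begin{enumerate}
\item There is an injection $\varphi\colon Y\to X$ such that $Q(y,\varphi y')$ is symmetric, and $Q(y,\varphi y)$ is effective and non-zero for $y\ne0$. The divisors $Q(y,x)$ are supported outside $U$. For a prime divisor $D$ of $\Spec R$, the rank of $\on{ord}_DQ$ is the toric rank $t_D$ of $G$ at the generic point of $D$.
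\item There is an integral separated $B$-scheme $\tilde P$, locally of finite type, containing $\tilde G$ as an open subscheme, with $\tilde P_K=\tilde G_K$. The translation action of $Y$ through $\iota$ extends to $\tilde P$.
\item If $V\supseteq R$ is a valuation ring, then $g\in\tilde G(\on{Frac}V)$ extends to $\tilde P(V)$ if and only if for each $x\in X$ there is $y\in Y$ with $\dv_x(g+\iota(y))$ effective.\footnote{This is the completeness condition in the definition of a relatively complete model, where it is stated for the generic point of $\tilde G$. The general case follows by composing $V$ with a valuation of the function field of $\tilde G$ which is centred at the image of $g$ and has the same residue field as that point.}
\item There is a projective $R$-scheme $P$ containing $G$ as a dense open subscheme, such that the completion of $\tilde P$ is an \'etale $Y$-torsor over the completion of $P$. The projection extends the identification of the completions of $\tilde G$ and $G$.
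\end{enumerate}
\end{theorem}

Since $G_U$ is proper, $P_U=G_U$. By (1), if $v$ is a discrete valuation which is non-negative on $R$ and positive on $\m$, then $v\circ Q\colon Y\times X\to\bb Z$ is non-degenerate.

\subsection{The definition of alignment}

Given $x\in X$, choose $y_x\in Y$ such that $\varphi(y_x)$ is a positive multiple of $x$, and let $q_x\in R$ be an equation for the effective divisor $Q(y_x,x)$. Then $q_x\in\m$ for $x\neq0$. The forms $\on{ord}_DQ(-,\varphi-)$ are positive semi-definite, so $V(q_x)$ is the union of the supports of all the $Q(y,x)$ with $y\in Y$.

\begin{definition}
Let $R'\supseteq R$ be a normal noetherian domain. We write $\ca D(R')$ for the group of homomorphisms $\delta$ from $X$ to the Cartier divisors of $\Spec R'$ such that each $\delta(x)$ is supported on $V(q_x)$. We write $\ca M(R')$ for the group of $g\in\tilde G(\on{Frac}R')$ whose image in $B$ lies in $B(R')$ and which satisfy $\dv(g)\in\ca D(R')$.
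\end{definition}

Elements of $\ca M(R')$ are regular over $U$, so both groups are functorial in the $R$-algebra $R'$. The lattice $Y$ maps to $\ca M(R')$ by $\iota$ and to $\ca D(R')$ by $Q$. These maps are injective if $\m R'\neq R'$.

\begin{definition}
We say $G$ is \emph{aligned at $s$} if the finitely generated group $\ca D(R)/Y$ is finite. We say $G$ is \emph{aligned} if this holds at every geometric point of $S\setminus U$.
\end{definition}

\begin{remark}
If $R$ is $\bb Q$-factorial then $\ca D(R)$ has rank $\sum_Dt_D$. Alignment then says that $\sum_Dt_D$ is the toric rank of $G_s$, which is the numerical form of Orecchia's toric additivity \cite{O1,O2}. In particular, alignment is automatic when $\dim R=1$.
\end{remark}

The next lemma relates $\ca M$ to Mumford's model.

\begin{lemma}\label{lem:closure}
Let $R'\supseteq R$ be a normal noetherian domain. Then $\tilde P(R')\subseteq\ca M(R')$. Conversely, for $g\in\ca M(R')$, the schematic closure $\bar g$ of $g$ in $\tilde P_{R'}$ is proper over $\Spec R'$ and isomorphic to it over $U$.
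\end{lemma}

\begin{proof}
A point $g\in\tilde P(R')$ projects to $B(R')$. At a height one prime not containing $q_x$, all the $Q(y,\pm x)$ vanish. By Theorem \ref{thm:FC}(3), both $\dv_x(g)$ and $-\dv_x(g)$ are effective there. Hence $g\in\ca M(R')$.

Now let $g\in\ca M(R')$. For large $n$ the divisor $\dv_x(g)+Q(ny_x,x)$ is effective. So every valuation ring of $\on{Frac}R'$ containing $R'$ has a centre on $\bar g$. The centre map from the Zariski--Riemann space of $R'$ to $\bar g$ is continuous and surjective, so $\bar g$ is quasi-compact. It is therefore of finite type, and proper by the valuative criterion. Over $U$, the point $g$ is a section of the separated scheme $\tilde P$, and so is already closed.
\end{proof}

\subsection{The case of jacobians}

Let $G=\on{Pic}^0_{C/S}$ for a semistable curve $C/S$ which is smooth over $U$. Orient the dual graph $\Gamma$ of $C_s$, and let $D_e$ be the label of the edge $e$, a non-zero effective Cartier divisor on $\Spec R$. The Picard--Lefschetz formula (\cite[III, \S8]{FC}, \cite[IX, 12.5]{SGA7}) says that
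\[
X=Y=H_1(\Gamma,\bb Z),\qquad Q(y,x)=\sum_e y_ex_eD_e .
\]
Thus $V(q_x)$ is the union of the supports of the $D_e$ with $x_e\ne0$.

\begin{proposition}\label{prop:curves}
$\on{Pic}^0_{C/S}$ is aligned at $s$ if and only if $C/S$ is strictly aligned at $s$.
\end{proposition}

\begin{proof}
Suppose $C/S$ is strictly aligned at $s$. Lying on a common circuit is an equivalence relation on the non-separating edges, and $X$ is the direct sum of the groups $X_c$ of cycles supported on the classes $c$. The labels in a class have a common support, and the Cartier divisors with that support have rank one. Every $\delta\in\ca D(R)$ maps $X_c$ into this rank one group. Hence $\on{rk}\ca D(R)\le\on{rk}Y$, and $\ca D(R)/Y$ is finite.

Conversely, suppose $\ca D(R)/Y$ is finite. If $D$ is a Cartier divisor supported on $D_e$, then $x\mapsto x_eD$ lies in $\ca D(R)$. So there is $y\in Y_{\bb Q}$ with
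\begin{equation}\label{eq:edge}
Q(y,x)=x_eD\quad\text{for all }x\in X.
\end{equation}
Let $y^e$ be the solution for $D=D_e$. Symmetry of $Q$ gives $(y^f)_eD_e=(y^e)_fD_f$, so $y^e$ is supported on edges whose labels are proportional to $D_e$. Every cycle $y$ equals $\sum_ey_ey^e$, since both have the same image in $\ca D(R)_{\bb Q}$. It follows that the restriction of a cycle to a proportionality class of edges is again a cycle.

No proper subset of a circuit supports a non-zero cycle, so the labels on a circuit are proportional. Finally, take for $x$ in \eqref{eq:edge} a circuit through $e$. This shows that every Cartier divisor supported on $D_e$ is a rational multiple of $D_e$.
\end{proof}

\section{The Mordell--Weil group of a blow-up}\label{sec:MW}

Let $Z$ be a blow-up of $s$, with reduced closed fibre $E$. Then $H^0(Z,\ca O_Z)=R$, the projective $k$-scheme $E$ is connected, and every point of $Z$ specialises to a point of $E$. Any two blow-ups are dominated by a third.

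Let $W\to Z$ be \'etale, with $W$ affine and $W\times_ZE$ non-empty and connected. We call the completion $R'$ of $\ca O(W)$ a \emph{chart}. It is flat over $Z$, it is a normal noetherian domain by excellence, and it depends functorially on $W\times_ZE$. Charts form a basis of the \'etale site of $E$, and the transition maps between them are flat.

Sheafifying $\tilde G(R')$, $\ca M(R')$ and $\ca D(R')$ gives an exact sequence of \'etale sheaves on $E$,
\[
0\to\ca G\to\ca M\xrightarrow{\ \dv\ }\ca D\to0 .
\]
The last map is onto because every $\delta$ is locally the divisor of a rational point of $\bb T$. The sheaf $\ca G$ consists of the maps from the completion of $Z$ to the completion of $G$. By smoothness it surjects onto the sheaf of maps from $E$ to $G_s$; let $\ca G^1$ be the kernel.

\begin{definition}
Put $\ca N=\ca M/Y$, $\ \ca T=\ca D/Y$ and $\ca N_E=\ca N/\ca G^1$, and set
\[
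\Phi(Z)=H^0(E,\ca N)/G(R),\qquad \MW(Z)=H^0(E,\ca N_E)/G_s(k).
\]
\end{definition}

The extension $0\to G_s\to\ca N_E\to\ca T\to0$ gives the sequence \eqref{eq:MW}. For $Z=\Spec R$ the scheme $E$ is a geometric point, so
\begin{equation}\label{eq:trivial}
\Phi(\Spec R)=\MW(\Spec R)=\ca D(R)/Y .
\end{equation}

\begin{remark}
Concretely, a section of $\ca N_E$ is a $Y$-torsor $\tilde E\to E$ with the following $Y$-equivariant data: a morphism $\beta\colon\tilde E\to B_s$, an element $\delta\in\ca D(\tilde E)$, and isomorphisms $\ca O(\delta(x))|_{\tilde E}\cong\beta^*\ca L_x$, multiplicative in $x$.
\end{remark}

A global section of $\ca G^1$ factors through an affine neighbourhood of the origin, and hence through $\Spec R$ by the theorem on formal functions. So $H^0(E,\ca G^1)$ is the kernel of the surjection $G(R)\to G_s(k)$. We obtain an exact sequence
\begin{equation}\label{eq:ob}
0\to\Phi(Z)\to\MW(Z)\xrightarrow{\ \on{ob}\ }H^1(E,\ca G^1).
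\end{equation}

\begin{lemma}\label{lem:lift}
If $\on{char}k=0$, then $H^1(E,\ca G^1)=H^1(Z,\ca I)\otimes_R\on{Lie}G$. If $\on{char}k=p>0$, then $H^1(E,\ca G^1)$ is killed by a power of $p$; in this case $\Phi(Z)$ is torsion if and only if $\MW(Z)$ is.
\end{lemma}

\begin{proof}
In the first case $R\supseteq\bb Q$, and the logarithm of the formal group of $G$ identifies $\ca G^1$ with the completion of $\ca I\otimes\on{Lie}G$. We conclude by the theorem on formal functions.

In the second case there is nothing to prove if $Z=\Spec R$. Otherwise the ideal that was blown up generates an ample invertible ideal $\ca J$ with radical $\ca I$. For a coherent ideal $\ca A$ with radical $\ca I$, let $\ca G_{\ca A}\subseteq\ca G$ be the kernel of reduction modulo $\ca A$. If $\ca A^2\subseteq\ca A'\subseteq\ca A$, then smoothness of $G$ gives
\[
\ca G_{\ca A}/\ca G_{\ca A'}\cong(\ca A/\ca A')\otimes_R\on{Lie}G .
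\]
By Serre vanishing there is $r\geq1$ with $H^1(\ca J^n/\ca J^{n+1})=0$ for all $n\ge r$. A torsor under $\ca G_{\ca J^r}$ therefore has compatible sections modulo every $\ca G_{\ca J^n}$, and so has a section. Hence $H^1(\ca G^1)$ injects into $H^1(\ca G^1/\ca G_{\ca J^r})$. The sheaf $\ca G^1/\ca G_{\ca J^r}$ has a finite filtration whose graded pieces are $\ca O_E$-modules, so a power of $p$ kills it.
\end{proof}

\section{Changing the blow-up}\label{sec:change}

\begin{definition}
Let $F$ be a connected proper scheme over a separably closed extension $k'$ of $k$. We say $F$ is \emph{disjoint from $G_s$} if $H^1(F,Y)=0$ and every $k'$-morphism $F_{\on{red}}\to B_{k'}$ has a single point as its image.
\end{definition}

\begin{lemma}\label{lem:descent}
Let $\pi\colon Z'\to Z$ be a morphism of blow-ups of $s$ whose geometric fibres over $E$ are disjoint from $G_s$. Then $\Phi(Z)=\Phi(Z')$.
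\end{lemma}

\begin{proof}
We mark objects on $Z'$ with a prime, and write $\pi$ also for $E'\to E$. The geometric fibres are connected, so $\pi_*Y=Y$. On a proper scheme over a strictly henselian ring, a torsor with a section on the closed fibre has a section \cite[XII, 5.1(i)]{SGA4}. Hence $R^1\pi_*Y=0$. It now suffices to prove that $\ca M=\pi_*\ca M'$, for then $\ca N=\pi_*\ca N'$.

Let $R'$ be a chart of $Z$ and put $Z''=Z'\times_Z\Spec R'$. This scheme is proper over $R'$, and by flat base change its structure sheaf pushes forward to $R'$. Consider a section of $\ca M'$ over the preimage of the chart. It gives a map from the completion of $Z''$ to $B$, which algebraises to $b''\colon Z''\to B$ \cite[5.4.1]{EGA3}. For each $x$ it gives a formal section of $b''^*\ca L_x$ with poles bounded by a power of $q_x$. These algebraise by the theorem on formal functions, and they are multiplicative in $x$.

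The closed points of $\Spec R'$ lie over $E$. By hypothesis $b''$ contracts the fibre over each of them, so it maps the preimage of a neighbourhood into an affine open of $B$. Thus $b''$ factors through a unique $b\in B(R')$. By the projection formula our sections descend uniquely to sections of $b^*\ca L_x$ over $R'[1/q_x]$. Those for $x$ and $-x$ are mutually inverse, so together they define an element of $\ca M(R')$. This construction is inverse to pullback.
\end{proof}

\begin{lemma}\label{lem:b1}
Let $O$ be a strictly henselian noetherian local domain and $\ell$ a prime invertible in $O$. Let $Z\to\Spec O$ be proper, with $Z$ normal and connected, and an isomorphism over a non-empty open $W$ with $H^1(W,\bb Z_\ell)=0$. Then the reduced closed fibre $F$ satisfies $H^1(F,\bb Z)=0$, and every morphism from $F$ to an abelian variety has a single point as its image.
\end{lemma}

\begin{proof}
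By proper base change and normality, $F$ is connected and
\[
H^1(F,\bb Z_\ell)=H^1(Z,\bb Z_\ell)\subseteq H^1(W,\bb Z_\ell)=0.
\]
A connected component of a non-trivial $\bb Z$-torsor on $F$ would be a connected torsor under an infinite cyclic group. Its finite quotients would give a surjection $\pi_1(F)\to\bb Z_\ell$, which is impossible.

Suppose $F$ maps to an abelian variety $B'$ with image of positive dimension. Over an algebraic closure of the residue field, choose a smooth projective curve $F_1\to F$ which is not contracted. Then $H^1(B',\bb Z_\ell)\to H^1(F_1,\bb Z_\ell)$ is non-zero, yet it factors through $H^1(F,\bb Z_\ell)=0$.
\end{proof}

\begin{proposition}\label{prop:change}
\begin{enumerate}
\item If $Z$ is regular, then $\Phi(Z')=\Phi(Z)$ for every blow-up $Z'$ dominating $Z$.
\item If \textup{(L)} holds, then $\Phi(Z)=\ca D(R)/Y$ for every blow-up $Z$.
\end{enumerate}
\end{proposition}

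\begin{proof}
In both cases we use Lemma \ref{lem:b1} to verify the hypothesis of Lemma \ref{lem:descent}.

For (1), take for $O$ a strict local ring of $Z$. The map $Z'\to Z$ is an isomorphism outside a closed set of codimension at least~2, whose complement in $\Spec O$ is simply connected by purity.

For (2), if $\dim R=1$ then $Z=\Spec R$. Otherwise take for $O$ the strict local ring of $S$ at $s$, and $W=\Lk_s$. Ideals of finite colength in $R$ come from $O$, and normalisation commutes with the regular morphism $O\to R$. So $Z$ comes from a normal $O$-scheme with the same closed fibre, and we conclude by \eqref{eq:trivial}.
\end{proof}

\section{Existence of a N\'eron model is equivalent to an extension property for sections}\label{sec:sections}

\subsection{The base must be normal}

\begin{proposition}\label{prop:normal}
If $A$ has a N\'eron model $N$ over $S$, then $S$ is normal.
\end{proposition}

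\begin{proof}
The scheme $S$ is reduced, and its normalisation $\tilde S$ is finite over $S$ and isomorphic to it over $U$. For smooth $T/S$, consider the maps $N(T)\to N(T\times_S\tilde S)\to A(T_U)$. The composite is bijective, and the second map is injective because $N$ is separated. So the first map is bijective.

Let $O$ be a strict local ring of $S$, with normalisation $\tilde O$. Let $O_1$ be the henselisation of $O[t]$ at the origin of the closed fibre, and put $\tilde O_1=O_1\otimes_O\tilde O$. Passing to the limit gives $N(O)=N(\tilde O)$ and $N(O_1)=N(\tilde O_1)$.

The zero section of $A$ extends to $e\in N(O)$. Choose \'etale coordinates $w_1,\dots,w_d$, vanishing along $e$, on an \'etale neighbourhood of $e$; here $d\ge1$. The pairs $(O_1,tO_1)$ and $(\tilde O_1,t\tilde O_1)$ are henselian. So the coordinates identify the points of $N(O_1)$ and $N(\tilde O_1)$ congruent to $e$ modulo $t$ with $(tO_1)^d$ and $(t\tilde O_1)^d$ respectively. Hence $tO_1=t\tilde O_1$. Cancelling $t$ and reducing modulo $t$ gives $O=\tilde O$.
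\end{proof}

\subsection{A model which need not be separated}

From now on $S$ is normal. We use two standard facts. First, a rational map to $G$ which becomes a morphism after a faithfully flat cover is a morphism, by descent and separatedness of $G$. Second, over a discrete valuation ring whose generic point maps to $U$, the pullback of $G$ is the identity component of the classical N\'eron model \cite[7.4/3]{BLR}.

The next lemma is a form of the marked N\'eron mapping property, which Kaib and Werner \cite{KW} establish over normal integral bases. We include a short proof.

\begin{lemma}\label{lem:marked}
Let $S'\to S$ and $T\to S'$ be smooth morphisms of schemes, and let $z$ be a section of $T\to S'$. If $f\in A(T_U)$ vanishes along $z$, then $f$ extends to a morphism from a neighbourhood of $z(S')$ to $G$.
\end{lemma}

\begin{proof}
Replace $S'$ by the spectrum of one of its local rings $O$, which is normal. The completion of $T$ along $z$ has coordinate ring $O[[t_1,\dots,t_n]]$. This is faithfully flat over the local ring $O_T$ of $T$ at the closed point of $z$.

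Let $h$ be a function on an affine neighbourhood of the zero section of $G_O$. Let $\mathfrak p$ be a height one prime of $O$. By the classical mapping property, $f$ extends over $O_{\mathfrak p}$ to a map from a neighbourhood of $z$ to $G$. So the Taylor coefficients of $f^*h$ along $z$ lie in $\bigcap_{\mathfrak p}O_{\mathfrak p}=O$. Write $f^*h=a/b$ with $a,b\in O_T$. Then $a\in bO[[t_1,\dots,t_n]]\cap O_T=bO_T$. Thus $f^*h\in O_T$ for every $h$, as required.
\end{proof}

\begin{lemma}\label{lem:N}
There is a smooth group algebraic space $N/S$, containing $G$ as an open subgroup, with $N_U=A$ and $N(T)=A(T_U)$ for every smooth $T/S$.
\end{lemma}

\begin{proof}
Let $\mathscr G\subseteq\mathscr A$ be the \'etale algebraic spaces representing the sheaves $S'\mapsto G(S')$ and $S'\mapsto A(S'_U)$ on the small \'etale site of $S$. There is a tautological map $\mathscr G\to G$. Put $N=(G\times_S\mathscr A)/\mathscr G$, for the antidiagonal action. The action is free, so $N$ is a smooth algebraic space \cite[Tag 06PH]{Stacks}. It is an extension of the \'etale space $\mathscr A/\mathscr G$ by $G$, so $G$ is open in $N$ and $N_U=A$.

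Let $T/S$ be smooth; we may assume it is a scheme. \'Etale locally, an element of $N(T)$ has the form $h+\sigma$. Here $h\in G(T)$, and $\sigma\in A(S'_U)$ for an \'etale $S'\to S$ through which $T$ factors. If $h+\sigma$ vanishes on $T_U$, then by descent $\sigma$ extends to $G$ over the image of $T$. So $h+\sigma$ lies in $G(T)$, and it is zero because $G$ is separated. Thus $N(T)\to A(T_U)$ is injective.

Surjectivity can now be checked \'etale locally, and we use Weil's difference map. Let $f\in A(T_U)$. By Lemma \ref{lem:marked}, $\on{pr}_1^*f-\on{pr}_2^*f$ extends to a map to $G$ on a neighbourhood $\Omega$ of the diagonal of $T\times_ST$. Let $t$ be a geometric point of $T$ over a geometric point $s$ of $S$. The $k(s)$-points of the smooth fibre $T_s$ are dense, even after field extension. So there are an \'etale neighbourhood $S'$ of $s$ and a map $z\colon S'\to T$ with $(t,z(s))\in\Omega$. Near $t$, the decomposition $f=(f-f\circ z)+f\circ z$ exhibits $f$ as a section of $N$.
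\end{proof}

By the mapping property, $A$ has a N\'eron model if and only if this $N$ is separated.

\subsection{Separatedness}

\begin{definition}
We say $G$ has the \emph{extension property at $s$} if every $\sigma\in A(U_{R_s})$ whose closure in $G_{R_s}$ meets the closed fibre lies in $G(R_s)$. We say $G$ has the \emph{weak extension property at $s$} if this holds for those $\sigma$ which extend to $G$ over the punctured spectrum of $R_s$.
\end{definition}

\begin{proposition}\label{prop:sep}
The following are equivalent:
\begin{enumerate}
\item $A$ has a N\'eron model over $S$;
\item $G$ has the extension property at every geometric point of $S\setminus U$;
\item $G$ has the weak extension property at every geometric point of $S\setminus U$;
\item $A(U_O)/G(O)$ is torsion for every strict local ring $O$ of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. By excellence and Popescu's theorem \cite[Tag 07GC]{Stacks}, $\Spec R_s$ is a cofiltered limit of smooth affine $S$-schemes. So $\sigma$ extends to $N(R_s)$. As $N$ is separated, this section is the closure of $\sigma$ in $N_{R_s}$. If its closed point lies in the open subspace $G$, then so does the whole section.

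$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$. We use induction on $\dim O$, the case of points of $U$ being trivial. Let $\sigma\in A(U_O)$. The strict local rings of the punctured spectrum of $O$ are strict local rings of $S$ of smaller dimension. By induction and quasi-compactness, a multiple of $\sigma$ extends to $G$ over the punctured spectrum. Choose a discrete valuation ring $V$ of $\on{Frac}O$ dominating $O$. Classical component groups are finite, so a further multiple lies in $G(V)$, and its closure meets the closed fibre. Closure commutes with flat base change. By (3) this multiple extends over the completion of $O$, and hence over $O$.

$(4)\Rightarrow(1)$. Let $S'\to S$ be \'etale with $S'$ affine and connected, and let $\sigma\in A(S'_U)$. By (4) we have $n\sigma\in G(S')$ for some $n\geq1$. Multiplication by $n$ on $G$ is quasi-finite, so the closure of $\sigma$ in $G_{S'}$ is quasi-finite, separated and birational over $S'$. By Zariski's main theorem it maps isomorphically onto an open subscheme of $S'$. In other words, the graph of $\sigma$ over its domain of definition is closed in $G_{S'}$. This graph is the preimage of the zero section under the map $G_{S'}\to N$ given by $h\mapsto h-\sigma$. These maps form an \'etale cover of $N$. So the zero section is a closed immersion, and $N$ is separated.
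\end{proof}

\section{The extension property is detected on blow-ups}\label{sec:proof}

We return to the notation of Sections \ref{sec:aligned}--\ref{sec:change}.

\subsection{From many-valued sections to algebraic ones}

\begin{proposition}\label{prop:necessary}
If $G$ has the extension property at $s$, then $\Phi(Z)$ is torsion for every blow-up $Z$ of $s$.
\end{proposition}

\begin{proof}
Let $\nu\in H^0(E,\ca N)$. By a \emph{lift} we mean a chart $R'$ together with some $g\in\ca M(R')$ representing $\nu$.

\textbf{Step 1: passing to a multiple.} Fix a lift $(R'_0,g_0)$, and a discrete valuation ring $V\supseteq R_0'$ of $\on{Frac}R_0'$ with $\m V\ne V$. The pairing $Q$ is non-degenerate over $V$, so $ng_0+\iota(y)\in\tilde G(V)$ for some $n\ge1$ and $y\in Y$. Replacing $\nu$ by $n\nu$, we may assume that $g_0\in\tilde G(V)$. We will show that then $\nu\in G(R)$.

\textbf{Step 2: algebraisation.} For each lift $(R',g)$, the closure $\bar g\subseteq\tilde P_{R'}$ is proper over $R'$ by Lemma \ref{lem:closure}. By Theorem \ref{thm:FC}(4), its completion maps to the completion of $P_{R'}$. This map is proper and unramified modulo each power of $\m$, hence finite.

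Two lifts on the same chart differ by a unique $y\in Y$, and the action of $y$ identifies their closures compatibly with these maps. Moreover, forming $\bar g$ commutes with the flat transition maps between charts. By \'etale descent we obtain a finite morphism to the completion of $P\times_RZ$. By Grothendieck's existence theorem it is the completion of a finite morphism $Z'\to P\times_RZ$.

For each lift, $Z'\times_Z\Spec R'$ and $\bar g$ are proper $R'$-schemes with the same completion, so they are isomorphic \cite[5.4.1]{EGA3}. Finitely many of the $\Spec R'$ form a faithfully flat cover of $Z$. It follows that $Z'\to Z$ is an isomorphism over $U$, and that $Z'_U$ is schematically dense in $Z'$. Since $Z_U=U_R$ and $P_U=G_U$, the map $Z'\to P$ restricts to a section $\sigma\in A(U_R)$.

\textbf{Step 3: applying the extension property.} Because $g_0\in\tilde G(V)$, some point of $\bar g_0$ maps to the closed fibre of $\tilde G$. So the image of $Z'\to P$ meets $G_s$. This image is the closure of $\sigma$, and therefore $\sigma\in G(R)=\tilde G(R)$. By density, $Z'\to P$ is the composite of $Z'\to\Spec R$ and $\sigma$.

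For a lift $(R',g)$ we now have two maps $\bar g\to\tilde P$, the projection and the constant map $\sigma$. Their completions have the same composite to the completion of $P$. The completion of $\bar g$ is connected, since its ring of functions is $R'$. So the two maps differ by the action of a single $y\in Y$ on the completion, and hence on the proper scheme $\bar g$. Thus $g=\sigma+\iota(y)$, and $\nu=\sigma$.
\end{proof}

\subsection{From algebraic sections to many-valued ones}

\begin{proposition}\label{prop:sufficient}
Suppose every blow-up of $s$ is dominated by a blow-up $Z$ with $\Phi(Z)$ torsion. Then $G$ has the weak extension property at $s$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a section of $G$ over the punctured spectrum of $R$ whose closure meets $G_s$. Its closure in $P$ is proper over $\Spec R$, and isomorphic to it away from the closed point. So it is dominated by a blow-up $Z$ of $s$ \cite[Tag 081T]{Stacks}. We may assume $\Phi(Z)$ is torsion. We have a morphism $f\colon Z\to P$ extending $\sigma$, and $f(E)$ meets $G_s$.

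On small enough charts, the completion of $f$ lifts to a map into an affine open of $\tilde P$. This gives points $g\in\tilde P(R')\subseteq\ca M(R')$, unique up to $Y$, and hence a section $\nu\in H^0(E,\ca N)$. Choose $n\ge1$ with $n\nu=\tau\in G(R)$. Each $g$ then satisfies
\[
ng=\tau+\iota(y_g)
\]
for a unique $y_g\in Y$. The class of $y_g$ in $Y/nY$ is independent of the choice of $g$ and locally constant on $E$, hence constant. Near a point of $E$ which $f$ maps into $G_s$, we can take $g\in\tilde G(R')$, and then $y_g=0$. So on every chart we can arrange that $y_g=0$.

Now $n\dv(g)=0$, so $g\in\tilde G(R')$ and $ng=\tau$. Thus $f(E)$ lies in a fibre of multiplication by $n$ on $G_s$. Being connected, it is a single point. Hence $f$ factors through an affine open of $G$. As $H^0(Z,\ca O_Z)=R$, it factors through $\Spec R$, and $\sigma\in G(R)$.
\end{proof}

\subsection{Proof of the main results}

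\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:normal} we may assume $S$ is normal. By Propositions \ref{prop:sep}, \ref{prop:necessary} and \ref{prop:sufficient}, a N\'eron model exists if and only if $\Phi(Z)$ is torsion for all $s$ and $Z$. The sequence \eqref{eq:ob} and Lemma \ref{lem:lift} turn this into the stated conditions. The last assertion follows from Propositions \ref{prop:change}(1) and \ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) follows from Theorem \ref{thm:B} with $Z=\Spec R_s$, by \eqref{eq:trivial}. In part (2), every $\Phi(Z)$ is finite by Proposition \ref{prop:change}(2), so a N\'eron model exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
We verify Proposition \ref{prop:sep}(4) by induction on $\dim O$. It is clear at points of $U$ and in dimension at most~1. Let $\sigma\in A(U_O)$. After taking a multiple, $\sigma$ extends to $G$ over the link. By Proposition \ref{prop:sep}(4) for $S'$, a further multiple extends to a morphism $S'_O\to G_O$. The closure of this multiple in $G_O$ is then proper over $O$.

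By Lemma \ref{lem:b1}, the closed fibre of the normalisation of this closure maps to a point of $B_s$. The map $G_s\to B_s$ is affine, so that fibre maps to a point of $G_s$. The closure is thus finite and birational over $O$, and so is a section.
\end{proof}

\section{Over finite residue fields the criterion is numerical}

Suppose $k=\overline{\bb F}_p$, and let $Z$ be a blow-up of $s$. As $Y$ is free and $\tilde G(R)\to B(R)$ is onto, we can write $\iota=\iota_1+\iota_2$ with homomorphisms $\iota_1\colon Y\to\bb T(K)$ and $\iota_2\colon Y\to\tilde G(R)$.

Let $\theta\in H^0(E,\ca T)$. On an \'etale cover, represent $\theta$ by the divisors of rational points $t_i$ of $\bb T$. Then $\dv(t_i-t_j)=Q(y_{ij},-)$ for a cocycle $(y_{ij})$ with values in $Y$. The cocycle $t_i-t_j-\iota_1(y_{ij})$ has trivial divisor, so it defines a class
\[
c(\theta)\in H^1(E,\bb T)=\on{Hom}(X,\on{Pic}E),
\]
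additive in $\theta$. If $\theta$ comes from a global $\delta$, then up to sign $c(\theta)(x)=\ca O(\delta(x))|_E$. We call $\theta$ \emph{harmonic} if every $c(\theta)(x)$ is numerically trivial.

\begin{proposition}\label{prop:numerical}
If $k=\overline{\bb F}_p$, then $\MW(Z)$ is torsion if and only if every morphism $E\to B_s$ is constant and every harmonic element of $H^0(E,\ca T)$ is torsion.
\end{proposition}

\begin{proof}
All $k$-points of a $k$-group of finite type are torsion. In particular the extension $G_s$ of $B_s$ by $\bb T_s$ splits up to isogeny. So $G_s(E)/G_s(k)$ is torsion if and only if every morphism $E\to B_s$ is constant. For the same reason, $H^1(E,\bb T)\to H^1(E,G_s)$ has torsion kernel.

The class $\partial\theta$ is represented by $t_i-t_j-\iota(y_{ij})$. It differs from the image of $c(\theta)$ by the class of $\iota_2(y_{ij})$, which is torsion because $Y$ has finite image in $G_s(k)$. Hence $\partial\theta$ is torsion if and only if $c(\theta)$ is. A line bundle on a projective $\overline{\bb F}_p$-scheme is torsion if and only if it is numerically trivial. We conclude by \eqref{eq:MW}.
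\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Alignment is necessary by Theorem \ref{thm:A}, so assume it. By Theorem \ref{thm:B}, only the singular points $s$ of $S$ outside $U$ impose a further condition. Such a point is closed, with $k=\overline{\bb F}_p$. Let $Z$ be a resolution as in the statement, which exists by \cite{Li}, and let $E_1,\dots,E_r$ be the components of $E=E_s$. Their intersection matrix is negative definite. So some divisor supported on $E$ is ample, and $Z$ is a regular blow-up of $s$. We must show that $\Phi(Z)$ is torsion if and only if $\on{Hom}(\on{Pic}^0_E,G_s)=0$.

We first check that the latter condition says that $E$ is disjoint from $G_s$. Both groups are isogenous to the product of their toric and abelian parts. The homomorphisms between the toric parts vanish if and only if $Y=0$ or the dual graph of $E$ is a tree, that is, if and only if $H^1(E,Y)=0$. Those between the abelian parts vanish if and only if every morphism $E_i\to B_s$ is constant. Any morphism $E_i\to B_s$ has a multiple sending the nodes of $E$ to zero, and this multiple extends by zero to $E$. So it is equivalent to ask that every morphism $E\to B_s$ be constant.

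If $E$ is disjoint from $G_s$, then $\Phi(Z)=\ca D(R)/Y$ is finite by Lemma \ref{lem:descent}.

Conversely, suppose $\Phi(Z)$ is torsion. Then so is $\MW(Z)$, and every morphism $E\to B_s$ is constant by Proposition \ref{prop:numerical}. It remains to show that $H^1(E,Y)=0$. The charts of $Z$ are regular, and $q_x\in\m$ for $x\neq0$. So $\ca D$ is the direct sum of the constant sheaves $\on{Hom}(X,\bb Z)$ on the smooth curves $E_i$ and a sheaf supported at finitely many closed points. Hence $H^1(E,\ca D)=0$.

Any $\alpha\in H^1(E,Y)$ is therefore the image of some $\theta\in H^0(E,\ca T)$. The intersection matrix is invertible over $\bb Q$, so $n\theta+\delta$ is harmonic for some $n\geq1$ and some $\delta\colon X\to\bigoplus_i\bb ZE_i$. This element is torsion by Proposition \ref{prop:numerical}, and it maps to $n\alpha$. As $H^1(E,Y)$ is torsion-free, $\alpha=0$.
\end{proof}

\section{Strict alignment does not imply the existence of a N\'eron model}

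Rational maps from a singular scheme to an abelian variety need not extend. The cone over an elliptic curve is the standard example, and it is used in \cite{K} to produce flops. Our first example shows that a N\'eron model can fail to exist even when the closed fibre has no abelian part.

\begin{example}[A Tate curve over a cusp]\label{ex:cusp}
Let
\[
S=\Spec\overline{\bb F}_2[[u,v,w]]/(uvw-u^4-v^4-w^4),
\]
let $U$ be the locus $u\ne0$, and let $C/S$ be the Weierstrass curve $y^2+xy=x^3+u$. It is smooth over $U$, and its singular fibres have one node, with label $(u)$. The set $V(u)=V(u,(v+w)^4)$ is irreducible, so $C/S$ is strictly aligned.

The blow-up of the closed point has affine pieces of the form $u'v'=w(u'^4+v'^4+1)$. So it is regular, and its exceptional divisor $E$ is a triangle of lines. In particular $S$ is an isolated hypersurface singularity of dimension~2, hence normal. Both $\on{Pic}^0_E$ and $G_s$ are isomorphic to $\bb G_m$. By Theorem \ref{thm:C}, there is no N\'eron model.
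\end{example}

\begin{example}[The obstruction in characteristic zero]\label{ex:quartic}
Let $E$ be a smooth complex plane quartic whose jacobian $J$ has $\on{End}J=\bb Z$. Let $R$ be the completed local ring at the vertex of the cone over $E$, let $S=\Spec R$, and let $U$ be the punctured spectrum. The blow-up $Z$ of $\m$ is regular and retracts onto its closed fibre $E$. With $W=H^0(E,\omega_E)$, we have $\m/\m^2=W$ and $\ca I/\ca I^2=\omega_E$.

Let $C/S$ be a smooth proper curve with closed fibre $E$, and let $G$ be its jacobian. Then $X=0$, so $\MW(Z)=J(E)/J(\bb C)$. This group is infinite cyclic, generated by an abel-jacobi map $a$. By Theorem \ref{thm:B}, $G_U$ has a N\'eron model if and only if $\on{ob}(a)\ne0$.

If $C$ is constant, the retraction extends $a$ to $Z$. So $\on{ob}(a)=0$, and there is no N\'eron model.

In general, $G$ modulo $\m^2$ is obtained from the constant family by regluing along a cocycle for its Kodaira--Spencer class
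\[
\kappa\in W\otimes H^1(J,\ca O_J)\otimes\on{Lie}J=W\otimes W^*\otimes W^* .
\]
The image of $\on{ob}(a)$ in $H^1(E,\ca I/\ca I^2)\otimes\on{Lie}J=W^*$ is the obstruction to extending $a$ to first order. Up to sign it is the pullback of $\kappa$ along $a$, which by Serre duality is the contraction of the first two factors of $\kappa$.

Deformations of curves are unobstructed, and $E$ is non-hyperelliptic of genus~3. So every element of $W\otimes\on{Sym}^2W^*$ occurs as $\kappa$ for some $C$. Take $\kappa=w\otimes\lambda\otimes\lambda$ with $\lambda(w)=1$. Then $\on{ob}(a)\ne0$, and a N\'eron model exists.

These two families have the same base and the same closed fibre, and both have constant Tate module. So no criterion depending only on these data can replace Theorem \ref{thm:B}.
\end{example}

\end{document}
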